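\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sign}{sign}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\abs}[1]{|#1|}

\begin{document}
\title[Tilting modules and Steiner trees]{Tilting modules for $\SL_2$ and the complexity of counting Steiner trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the optimal base of the exponential for counting Steiner trees in graphs of given pathwidth, both exactly and modulo any integer $m$. It is $5$ for the exact count and $3+2\cos(\pi/\ell)$ modulo $m$, where $\ell$ is the largest prime power dividing $m$. The algorithms are unconditional, and the lower bounds assume the primal pathwidth form of the Strong Exponential Time Hypothesis. Both come from tilting modules for $\SL_2$, which also yield the invariant factors of the underlying compatibility matrices.
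\end{abstract}
\maketitle

\section{Introduction}
Our subject is the cost of counting trees in a graph with small separators, and the way this cost changes when the answer is wanted only modulo an integer. An \emph{instance} consists of a simple graph $\Gamma$ on $n$ vertices, a nonempty set $K$ of vertices called \emph{terminals}, an integer $i$, and a path decomposition of $\Gamma$ of width $w$. The last item is a sequence of sets of at most $w+1$ vertices, called bags, such that each edge lies in a bag and the bags containing any vertex form a nonempty interval. The \emph{Steiner trees} of the instance are the subtrees of $\Gamma$ which contain $K$ and have $i$ edges. We consider two problems.

\begin{enumerate}
\item[(E)] Find the number of Steiner trees.
\item[(M$_m$)] For a fixed integer $m\geq2$, find this number modulo $m$.
\end{enumerate}

For each problem we want its \emph{optimal base}, the infimum of the numbers $c$ for which it can be solved in time $c^wn^{O(1)}$.

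\subsection{Statements of results}
Our main tool is the theory of tilting modules for $\SL_2$ over the $p$-adic integers. Partial solutions on a separator give invariants in a tensor power of a module of rank $5$. The summands which lie in the tensor ideal of the $e$-th Steinberg module contribute nothing modulo $p^e$, so an algorithm may discard them. The other summands are numerous enough to store the truth values of a Boolean formula.

For $m\geq 2$ put
\begin{equation*}
\beta(m)=3+2\cos(\pi/\ell),
\end{equation*}
where $\ell$ is the largest prime power dividing $m$. For example $\beta(2)=3$, $\beta(3)=\beta(6)=4$ and $\beta(4)=3+\sqrt2$.

\begin{theorem}\label{upper}
Let $m\geq2$ and $\epsilon>0$. Then {\rm(M$_m$)} has a deterministic algorithm with running time $(\beta(m)+\epsilon)^wn^{O(1)}$.
\end{theorem}

The \emph{primal graph} of a 3-CNF formula has the variables as vertices, two being adjacent when they occur in a common clause. By a \emph{formula of width $w$} we mean a 3-CNF formula given with a path decomposition of width $w$ of its primal graph. We write $N$ for the number of variables.

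\begin{theorem}\label{lower}
Let $m\geq2$ and $0<\epsilon<1$. There exists $\delta>0$ for which the following hold.
\begin{enumerate}
\item[(a)] If {\rm(E)} can be solved in time $(5-\epsilon)^wn^{O(1)}$, then the satisfying assignments of a formula of width $w$ can be counted in time $(2-\delta)^wN^{O(1)}$.
\item[(b)] If {\rm(M$_m$)} can be solved in time $(\beta(m)-\epsilon)^wn^{O(1)}$, then a randomized algorithm decides the satisfiability of a formula of width $w$ in time $(2-\delta)^wN^{O(1)}$.
\end{enumerate}
\end{theorem}

The \emph{primal pathwidth Strong Exponential Time Hypothesis} (pw-SETH) of Lampis \cite{La} asserts that there is no $\delta>0$ for which satisfiability of formulas of width $w$ can be decided in time $(2-\delta)^wN^{O(1)}$.

\begin{corollary}\label{optimal}
Under pw-SETH the optimal base of {\rm(E)} is $5$. Under pw-SETH for randomized algorithms, the optimal base of {\rm(M$_m$)} is $\beta(m)$ for every $m\geq2$.
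\end{corollary}

Here the upper bound $5$ is \cite[Theorem 4.4]{BCKN}. The number $\beta(m)$ also has a meaning which involves no hypothesis. For each partition $\sigma$ of $\{0,1,\ldots,k\}$ choose a forest whose components are the parts of $\sigma$. Let $M_k$ be the $0$-$1$ matrix, indexed by these partitions, with entry $1$ when the two forests together form a tree. An edge lying in both forests is counted twice.

\begin{theorem}\label{smith}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] The rank of $M_k$ over $\Q$ is the Catalan number $\frac1{k+2}\binom{2k+2}{k+1}$.
\item[(b)] For each prime power $\ell$, the number of invariant factors of $M_k$ which are not divisible by $\ell$ is
\begin{equation*}
\frac2\ell\sum_{j=1}^{\ell-1}\sin^2\frac{j\pi}\ell\,\Bigl(2+2\cos\frac{j\pi}\ell\Bigr)^k.
\end{equation*}
\end{enumerate}
\end{theorem}

This determines the Smith normal form, and for $\ell=p$ it gives the $p$-rank. Thus the $2$-rank is $2^k$ and the $3$-rank is $(3^k+1)/2$. A Steiner tree may use any subset of a separator, and summing over subsets replaces $2+2\cos(j\pi/\ell)$ by $3+2\cos(j\pi/\ell)$.

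\subsection{Earlier work}
Cygan et al.\ \cite{CC} gave a randomized algorithm with base $3$ for the existence of a Steiner tree, with a matching lower bound under the usual Strong Exponential Time Hypothesis (SETH). Their method counts connected subgraphs modulo $2$, and the case $m=2$ of Theorem~\ref{upper} is essentially theirs. Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN} used the Matrix-Tree Theorem to count Hamiltonian cycles with base $6$ and Steiner trees with base $5$. Their running times for tree decompositions were improved by W{\l}odarczyk \cite{Wl}.

Curticapean, Lindzey and Nederlof \cite{CLN} proved that the base $6$ is optimal under SETH, and found that the cost of counting Hamiltonian cycles modulo a prime depends on the prime. A dependence on the prime for connected edge sets was established in \cite{GMNS}. As far as we know, the optimal base for counting Steiner trees had only been located between $3$ and $5$, both for (E) and for (M$_m$) with $m\geq3$. Corollary~\ref{optimal} closes these gaps.

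Several ingredients of the proofs are borrowed. The description of trees by anticommuting variables is that of \cite{CJSSS}. The encoding of blocks of Boolean variables goes back to \cite{LMS}, and the use of linear combinations of gadgets for this purpose is taken from \cite{CLN}. The quotients of the category of tilting modules by Steinberg modules, and the role of $2\cos(\pi/p^e)$ as a dimension in them, are studied in \cite{BEO}. A compatibility matrix for forests, closely related to $M_k$, is treated in \cite{MN}. Theorem~\ref{smith}(b) is close to known results on two-row Specht modules, namely the dimension formulae of Mathieu \cite{Ma} and the description of Schaper layers by Fayers \cite{Fa}. We give a direct proof.

\begin{remark}
SETH implies pw-SETH. We have used the weaker hypothesis, and have stated Theorem~\ref{lower} as an unconditional reduction, because a refutation of the Exponential Time Hypothesis has recently been proposed (see the concluding discussion in \cite{VVG}). We know of no proposed refutation of pw-SETH.
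\end{remark}

\section{Tilting modules for $\SL_2$}\label{tilting}
Let $G$ be the group scheme $\SL_2$ over $\Z$ and $V$ its natural module. Fix a prime power $\ell=p^e$, $e\geq1$, and let $R$ be the ring of $p$-adic integers. In this section all modules are $G$-modules which are free of finite rank over $R$, and we keep the name $V$ for $V\otimes R$. Weights are identified with integers. The Weyl character $\chi(\lambda)$, $\lambda\geq0$, takes the value $\sin((\lambda+1)x)/\sin x$ at the diagonal matrix with eigenvalues $\exp(\pm x\sqrt{-1})$. We call this its value at $x$.

\subsection{Standard facts}
The first two facts below may be found in \cite[II.E]{Ja}; for the last assertion of (T2) see also \cite[II.11.4]{Ja}. The third follows from \cite[Theorem 5.3.1]{Co}, which is restated in \cite[\S3]{BEO}.

\begin{enumerate}
\item[(T1)] For each $\lambda\geq0$ there is a self-dual indecomposable tilting module $T(\lambda)$ of highest weight $\lambda$. Its reduction $\overline T(\lambda)$ is the indecomposable tilting module of that highest weight over $\F_p$. We have $T(0)=R$ and $T(1)=V$. Tensor products of tilting modules are tilting. A tilting module is a direct sum of modules $T(\lambda)$, with multiplicities determined by its character. The formation of $\Hom_G$ between tilting modules commutes with reduction modulo $p$. The Steinberg module $\St_j=T(p^j-1)$ has character $\chi(p^j-1)$, so it has rank $p^j$ and $\End_G(\St_j)=R$.
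\item[(T2)] (Donkin's formula.) Let $\lambda=\mu+p^j\nu$ with $p^j-1\leq\mu\leq2p^j-2$ and $\nu\geq0$. Then $\overline T(\lambda)$ is the tensor product of $\overline T(\mu)$ with the $j$-th Frobenius twist of $\overline T(\nu)$. On the $j$-th Frobenius kernel, $\overline T(\mu)$ is the injective hull of the simple module of highest weight $2p^j-2-\mu$. Its character is divisible by $\chi(p^j-1)$.
\item[(T3)] A nonzero class of tilting modules over $\F_p$ which is closed under direct sums, direct summands and tensoring with tilting modules consists, for some $j\geq0$, of the direct sums of the $\overline T(\lambda)$ with $\lambda\geq p^j-1$.
\end{enumerate}

\subsection{Small and large summands}
We call a tilting module \emph{small} if all its summands $T(\lambda)$ have $\lambda\leq\ell-2$, and \emph{large} if they all have $\lambda\geq\ell-1$.

\begin{lemma}\label{large}
Let $L$ be a large tilting module.
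\begin{enumerate}
\item[(a)] $\Ch L$ vanishes at $j\pi/\ell$ for $1\leq j\leq\ell-1$.
\item[(b)] For any module $M$, every composite of $G$-homomorphisms $R\to L\otimes M\to R$ is divisible by $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (T2), $\Ch L$ is divisible by $\chi(\ell-1)$, which gives (a). If $\lambda\geq\ell-1$, then $T(\lambda)$ is a summand of $\St_e\otimes T(\lambda-\ell+1)$, as one sees from the highest weight. So in (b) we may enlarge $M$ and assume $L=\St_e$. The two maps then correspond to homomorphisms $\St_e^*\to M$ and $M\to\St_e^*$, and the given composite is the trace of the resulting endomorphism of $\St_e^*$. This endomorphism is a scalar, and $\St_e$ has rank $\ell$.
\end{proof}

\begin{lemma}\label{small}
Let $0\leq\lambda\leq\ell-2$.
\begin{enumerate}
\item[(a)] If $T(\lambda)^G\neq0$, then $T(\lambda)^G$ and $(T(\lambda)^*)^G$ have rank one, and the pairing of their generators is not divisible by $\ell$.
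\item[(b)] $\St_{e-1}$ is a summand of $T(\lambda)\otimes V^{\otimes c}$ for some $c\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $j\leq e-1$ with $p^j-1\leq\lambda\leq p^{j+1}-2$ and write $\lambda=\mu+p^j\nu$ as in (T2). Then $\nu\leq p-2$, so $\overline T(\nu)$ is simple. Suppose $T(\lambda)^G\neq0$. Taking fixed points of the $j$-th Frobenius kernel in $\overline T(\lambda)$ shows first that $\mu=2p^j-2$ and then that $\nu=0$. Hence $T(\lambda)$ is a summand of $\St_j\otimes\St_j\cong\End_R(\St_j)$. The invariants of the latter are generated by the identity, and its invariant linear forms by the trace. Both must belong to the self-dual summand $T(\lambda)$, and the trace of the identity is $p^j$. This proves (a).

The class generated by $\overline T(\lambda)$ under the operations in (T3) has index $j$ with $p^j-1\leq\lambda$, so $j\leq e-1$ and the class contains $\overline T(p^{e-1}-1)$. Since $T(c)$ is a summand of $V^{\otimes c}$ for each $c$, we obtain (b) over $\F_p$. By (T1) it holds over $R$.
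\end{proof}

\subsection{Growth of multiplicities}
\begin{lemma}\label{growth}
Write $(V\oplus R^3)^{\otimes b}=Y_b\oplus L_b$, with $Y_b$ small and $L_b$ large.
\begin{enumerate}
\item[(a)] $\rank Y_b\leq(\ell-1)\beta(\ell)^b$.
\item[(b)] There is a constant $\gamma>0$ such that, for all sufficiently large $b$, the multiplicity of $\St_{e-1}$ as a summand of $Y_b$ is at least $\gamma\beta(\ell)^b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The character of $V\oplus R^3$ has value $\beta(\ell)$ at $\pi/\ell$. By Lemma~\ref{large}(a), $\Ch Y_b$ has value $\beta(\ell)^b$ there. Now $\Ch Y_b$ is a sum of characters $\chi(\lambda)$ with $\lambda\leq\ell-2$. Each has degree at most $\ell-1$ and value at least $1$ at $\pi/\ell$, so (a) follows.

There are only $\ell-1$ small indecomposable modules, so one of them has multiplicity at least $\gamma'\beta(\ell)^b$ in $Y_b$, with $\gamma'>0$ independent of $b$. Let $c$ be the largest of the exponents given by Lemma~\ref{small}(b). The module $(V\oplus R^3)^{\otimes c}$ has every $V^{\otimes c'}$ with $c'\leq c$ as a summand. Hence $\St_{e-1}$ has multiplicity at least $\gamma'\beta(\ell)^b$ in $Y_{b+c}$.
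\end{proof}

\section{Trees and invariants}
\subsection{An algebra of rank five}
We now work over $\Z$. Let $\xi,\eta$ be the standard basis of $V$ and $\Lambda$ its exterior algebra, in which $\xi$ and $\eta$ are odd. Let $A$ be the product ring $\Z\times\Lambda$ and $u\in A$ the identity of $\Lambda$. Then $A$ has basis $1-u$, $u$, $\xi$, $\eta$, $\xi\eta$, and as $G$-modules
\begin{equation*}
\Lambda\cong V\oplus\Z^2,\qquad A\cong V\oplus\Z^3.
\end{equation*}
Let $\int:A\to\Z$ be the invariant linear form with value $1$ on $1-u$ and $\xi\eta$ and value $0$ on $u$, $\xi$, $\eta$.

For a finite set $X$, let $A_X$ be the graded tensor product of copies of $A$ indexed by $X$. Its generators are the idempotents $u_a$ and the mutually anticommuting elements $\xi_a,\eta_a$, for $a\in X$. We write $\int_X$ for the map which applies $\int$ to each factor indexed by $X$ and leaves any other factors alone. The form $(x,y)\mapsto\int_Xxy$ on $A_X$ is invariant. It is also unimodular, since its matrix in the monomial basis is a signed permutation matrix.

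The parity of a weight vector in $A_X$ is the parity of its weight. Consequently invariants are even, hence central, and $G$-homomorphisms preserve parity. The signed transposition of two tensor factors is a $G$-homomorphism.

\subsection{The elements attached to forests}
We adjoin to $X$ a \emph{root} $0$, with $u_0=1$ and $\xi_0=\eta_0=0$. For distinct $a,b\in X\cup\{0\}$ and for $S\subseteq X$ define the invariants
\begin{equation*}
\theta_{ab}=u_au_b(\xi_a-\xi_b)(\eta_a-\eta_b),\qquad
u_S=\prod_{a\in S}u_a\prod_{a\in X\setminus S}(1-u_a).
\end{equation*}
The $u_S$ are orthogonal idempotents with sum $1$. For a multiset $F$ of edges on $X\cup\{0\}$, put $\theta_F=\prod_{ab\in F}\theta_{ab}$.

\begin{lemma}\label{forests}\
\begin{enumerate}
\item[(a)] $\int_Xu_S\theta_F$ equals $1$ if $F$ is the edge set of a tree with vertex set $S\cup\{0\}$, and equals $0$ otherwise.
\item[(b)] If $F$ is a forest on $S\cup\{0\}$, then $u_S\theta_F$ depends only on $S$ and the partition of $S\cup\{0\}$ into components.
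\item[(c)] The elements in {\rm(b)} span $A_X^G$ over $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $u_S\theta_F=0$ if an edge of $F$ has an end outside $S\cup\{0\}$. The same holds if $F$ contains a cycle, for then the elements $\xi_a-\xi_b$, $ab\in F$, are linearly dependent. If $F$ is a forest, these elements form a basis of a lattice which depends only on the components. A change of basis, applied to the $\xi$'s and to the $\eta$'s, multiplies the product by the square of its determinant, which is $1$. This proves (b). In (a) the integral vanishes by degree unless $\abs F=\abs S$. A forest with that many edges is a spanning tree, and by (b) it may be replaced by the star with centre $0$, for which the integral is $1$.

To prove (c), decompose each factor $A$ as $V\oplus\Z(1-u)\oplus\Z u\oplus\Z\xi\eta$. This expresses $A_X$ as a direct sum of tensor powers of $V$. By the first fundamental theorem of invariant theory over $\Z$ \cite{DP}, the invariants of a tensor power of $V$ are spanned by the products, over perfect matchings of the factors, of the brackets $\xi\otimes\eta-\eta\otimes\xi$. So $A_X^G$ is spanned by products of an idempotent $u_S$ with elements $\xi_a\eta_a$ and $\xi_a\eta_b+\xi_b\eta_a$, where $a,b\in S$. After multiplication by $u_S$, these equal $\theta_{a0}$ and $\theta_{a0}+\theta_{b0}-\theta_{ab}$ respectively.
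\end{proof}

\subsection{The invariant factors of $M_k$}
We can now prove Theorem~\ref{smith}. Let $X=\{1,\ldots,k\}$ and $M=u_XA_X\cong\Lambda^{\otimes k}$. By Lemma~\ref{forests}, $M_k$ is the Gram matrix of a spanning set of $M^G$. Its nonzero invariant factors are therefore those of the Gram matrix of a basis. As the form on $M$ is unimodular, they are the invariant factors of the natural pairing
\begin{equation}\label{pairing}
M^G\times(M^*)^G\to\Z.
\end{equation}
Over $\Q$ this pairing is nondegenerate, by complete reducibility. Its rank is the difference between the multiplicities of the weights $0$ and $2$ in $M$. This is $\binom{2k}k-\binom{2k}{k-2}$, the number in (a).

For (b) we extend scalars to $R$, which commutes with taking invariants, and write $M\otimes R=Y\oplus L$ with $Y$ small and $L$ large. The pairing (\ref{pairing}) is the direct sum of the pairings for the indecomposable summands. By Lemmas~\ref{large}(b) and \ref{small}(a), the number of invariant factors not divisible by $\ell$ is $\rank Y^G$, the multiplicity of $\chi(0)$ in $\Ch Y$. For $0\leq\lambda\leq\ell-2$ we have
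\begin{equation*}
\frac2\ell\sum_{j=1}^{\ell-1}\sin\frac{j\pi}\ell\,\sin\frac{(\lambda+1)j\pi}\ell=
\begin{cases}1,&\text{if $\lambda=0$,}\\0,&\text{otherwise.}\end{cases}
\end{equation*}
By Lemma~\ref{large}(a), the value of $\Ch Y$ at $j\pi/\ell$ equals that of $\Ch M$, which is $(2+2\cos(j\pi/\ell))^k$. This gives (b) and completes the proof of Theorem~\ref{smith}.

\section{Counting modulo $m$}
In this section we prove Theorem~\ref{upper}. Since $3+2\cos(\pi/\ell)$ increases with $\ell$, the Chinese Remainder Theorem allows us to assume that $m=\ell$ is a prime power.

\subsection{The count as a composite of homomorphisms}
Take one terminal as the root $0$ and let $X$ be the set of the other vertices of $\Gamma$. By Lemma~\ref{forests}(a), the number of Steiner trees is the coefficient of $z^i$ in
\begin{equation}\label{count}
f(z)=\int_X\ \prod_{a\in K}u_a\prod_{ab\in E(\Gamma)}(1+z\theta_{ab}).
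\end{equation}
Give each vertex of $X$ one of $w+1$ \emph{slots}, so that vertices in a common bag have different slots. This can be done greedily along the decomposition. Fix an integer $b\geq2$, to be chosen below, and add unused slots so that there are $rb$ slots in all, with $2\leq r\leq w/b+2$.

We evaluate (\ref{count}) by passing through the bags in order, maintaining an element of $A^{\otimes rb}[z]$ which is initially $1$. Each factor of (\ref{count}) is multiplied in once, at a bag containing its vertices. After the last bag containing a vertex, we apply the map $x\mapsto(\int x)1$ in its slot. At the end the element is $f(z)1$, and we recover $f(z)$ by applying $\int$ in all slots, since $\int1=1$.

Group the slots into $r$ blocks and put $B=A^{\otimes b}$. Each operation involves at most two blocks. They can be brought together, and afterwards returned, by signed transpositions of adjacent blocks. Thus
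\begin{equation}\label{composite}
f(z)=\rho\,\phi_t\cdots\phi_1\,\iota,
\end{equation}
where $t=n^{O(1)}$, the maps $\iota:\Z\to B^{\otimes r}$ and $\rho:B^{\otimes r}\to\Z$ are $r$-th tensor powers of fixed $G$-homomorphisms, and each $\phi_j$ has the form $\id\otimes\phi\otimes\id$ with $\phi\in\End_G(B\otimes B)[z]$. The maps $\phi$ come from a finite list depending only on $b$. They preserve parity, so these are ordinary tensor products of linear maps, with no further signs.

\subsection{Removal of the large summands}
Extend scalars to $R$ and write $B\otimes R=Y_b\oplus L_b$ as in Lemma~\ref{growth}. Let $Q$ be the $r$-th tensor power of the projection onto $Y_b$. The map $\id-Q$ factors through a direct sum of modules of the form $L_b\otimes M$. By Lemma~\ref{large}(b), inserting $Q$ at any place in a composite such as (\ref{composite}) changes each coefficient by a multiple of $\ell$. Making the insertions one at a time, we obtain
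\begin{equation}\label{projected}
f(z)\equiv\rho\,Q\phi_tQ\cdots Q\phi_1Q\,\iota\pmod\ell.
\end{equation}

The right hand side can be computed in $(Y_b/\ell Y_b)^{\otimes r}[z]$. Each map $Q\phi_jQ$ acts on two adjacent factors of this module, through one of finitely many matrices over $(\Z/\ell\Z)[z]$. These matrices depend only on $\ell$ and $b$, so they may be built into the algorithm. The degrees in $z$ never exceed the number of edges. By Lemma~\ref{growth}(a), the running time is
\begin{equation*}
(\rank Y_b)^rn^{O(1)}\leq\bigl((\ell-1)^{1/b}\beta(\ell)\bigr)^wn^{O(1)}.
\end{equation*}
Theorem~\ref{upper} follows on choosing $b$ with $(\ell-1)^{1/b}\beta(\ell)\leq\beta(\ell)+\epsilon$.

\section{Realization of invariants by graphs}
For the lower bounds we need to go in the other direction, from composites of $G$-homomorphisms to graphs.

\subsection{Networks}
Fix a finite list $\Phi$ of invariants, each lying in $A_U^G$ for some finite set $U$. A \emph{network} over $\Phi$ is a sequence $\kappa_1,\ldots,\kappa_t$, where $\kappa_j\in A_{U_j}^G$ is obtained from a member of $\Phi$ by renaming its indices. With $X=\bigcup_jU_j$, the \emph{value} of the network is $\int_X\kappa_1\cdots\kappa_t$. Its \emph{width} is the largest size of the sets
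\begin{equation*}
W_j=(U_1\cup\cdots\cup U_j)\cap(U_j\cup\cdots\cup U_t).
\end{equation*}

\begin{lemma}\label{realize}
From a network of width $w$ over $\Phi$ one can construct, in polynomial time, two instances of width $w+O(1)$ such that the difference between their numbers of Steiner trees is the value of the network. The implied constant depends only on $\Phi$.
\end{lemma}

The proof occupies the next three subsections.

\subsection{Construction of the instances}
We have $1-u_a=(1+u_a)-2u_a$ and $\theta_{ab}=(2+\theta_{ab})-2$. So by Lemma~\ref{forests}(c) we may write
\begin{equation}\label{terms}
\begin{split}
\kappa_j&=\sum_{\tau\in I_j}\sign(\tau)\psi_\tau,\\
\psi_\tau&=\prod_{a\in S_\tau}u_a\prod_{a\in U_j\setminus S_\tau}(1+u_a)\prod_{ab\in F_\tau}(2+\theta_{ab}),
\end{split}
\end{equation}
where $\sign(\tau)=\pm1$, $S_\tau\subseteq U_j$, and $F_\tau$ is a set of edges on $S_\tau\cup\{0\}$. Terms may be repeated. We fix one such expression for each member of $\Phi$, so the sets $I_j$ have bounded size.

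Let $\nu\in\{1,-1\}$. We first define a graph $H$, whose vertices are the root $0$, the elements of $X$, and the following.
\begin{enumerate}
\item[(i)] For each $j$ and each pair $ab$ in $U_j\cup\{0\}$, a \emph{connector} $c(j,ab)$, adjacent to $a$ and $b$.
\item[(ii)] For each $v$ which is a connector or an element of $X$, a \emph{twin} $v'$, adjacent only to $0$.
\item[(iii)] For each $j$, each $\tau\in I_j$ and each $s=\pm1$, a \emph{selector} $(j,\tau,s)$, adjacent only to $0$. For $j=1$ we keep only the selectors with $s=\sign(\tau)$, and for $j=t$ only those with $s=\nu$.
\end{enumerate}
There are no other edges. The vertices other than $0$ are partitioned into \emph{cells}, namely the pairs $\{v,v'\}$ and, for each $j$, the set of selectors with first entry $j$.

Next we list a family of vertex sets of $H$, called \emph{tests}.
\begin{enumerate}
\item[(1)] Every cell.
\item[(2)] For each $j$ and $a\in U_j$, the set $\{a\}\cup\{(j,\tau,s)\mid a\notin S_\tau\}$.
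\item[(3)] For each connector $c=c(j,ab)$, the two sets
\begin{equation*}
\{c\}\cup\{(j,\tau,s)\mid ab\notin F_\tau\},\qquad\{c'\}\cup\{(j,\tau,s)\mid ab\in F_\tau\}.
\end{equation*}
\item[(4)] For each $j\geq2$ and $s_0=\pm1$, the set
\begin{equation*}
\{(j-1,\tau,s)\mid s=s_0\}\cup\{(j,\tau,s)\mid s\neq s_0\sign(\tau)\}.
\end{equation*}
\end{enumerate}
Suppose there are $g$ cells and $h$ tests. For each test $C$, add a new vertex $v_C$ and join it to each member of $C$ by a path of length two, with a new middle vertex for each path. Call the resulting graph $\Gamma_\nu$. The terminals are $0$ and the vertices $v_C$, and the required number of edges is $2h+g$.

\subsection{The number of Steiner trees}
A subtree containing all the terminals contains, for each test $C$, one of the paths from $v_C$ to $C$. It therefore has at least $2h$ vertices outside $H$, and it contains $0$ and a vertex of every cell. If it has exactly $2h+g$ edges, then it has no other vertices. In that case each $v_C$ is a leaf, and the tree meets $H$ in a \emph{transversal}, that is, a set $Z$ consisting of $0$ and one vertex from each cell. It follows that the number of Steiner trees is
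\begin{equation}\label{transversals}
\sum_Z\mathrm{sp}(H[Z])\prod_C\abs{Z\cap C},
\end{equation}
where $Z$ runs over the transversals, $C$ runs over the tests, and $\mathrm{sp}(H[Z])$ is the number of spanning trees of the induced subgraph.

Let $(j,\tau_j,s_j)$, $1\leq j\leq t$, be the selectors in $Z$, and put $S=Z\cap X$. The tests (1), (3) and (4) together contribute $1$ to the product if the connectors in $Z$ are exactly the $c(j,ab)$ with $ab\in F_{\tau_j}$ and if $s_j=s_{j-1}\sign(\tau_j)$ for all $j\geq2$. Otherwise they contribute $0$. The transversals which remain correspond to the choices of a set $S\subseteq X$ and a sequence $(\tau_j)$ with $\prod_j\sign(\tau_j)=\nu$.

For such a choice, the test (2) for $j$ and $a$ contributes the scalar by which the factor $u_a$ or $1+u_a$ of $\psi_{\tau_j}$ acts on $u_S$. If none of these scalars is zero, then $S$ contains each $S_{\tau_j}$, so every connector in $Z$ has both its neighbours in $Z$. In a spanning tree of $H[Z]$, the connector $c(j,ab)$ is either a leaf, in one of two ways, or serves as an edge $ab$. Twins and selectors are always leaves. Hence Lemma~\ref{forests}(a) gives
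\begin{equation*}
\mathrm{sp}(H[Z])=\int_Xu_S\prod_j\prod_{ab\in F_{\tau_j}}(2+\theta_{ab}).
\end{equation*}
Thus, whether or not one of the scalars is zero, the term of (\ref{transversals}) for $Z$ is $\int_Xu_S\psi_{\tau_1}\cdots\psi_{\tau_t}$. We sum over $S$ and $(\tau_j)$, and subtract the total for $\nu=-1$ from the total for $\nu=1$. By (\ref{terms}) the result is the value of the network.

\subsection{The path decomposition}
Assign to the index $j$ its connectors, their twins, its selectors, and the twins of those $a\in U_j$ which lie in no earlier set $U_{j'}$. Assign to $j$ also the tests (2), (3), (4) with index $j$ and the cells containing the vertices just listed, together with the terminals and middle vertices of these tests. Only a bounded number of vertices are assigned to each $j$.

Let the $j$-th bag consist of $0$, the set $W_j$, and the vertices assigned to $j$ or to $j-1$. The twin of an element of $X$ lies in no test except its cell, so every edge of $\Gamma_\nu$ lies in a bag. The bags containing any given vertex form an interval. This is a path decomposition of width $w+O(1)$, and Lemma~\ref{realize} is proved.

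\subsection{Composites of homomorphisms}
\begin{corollary}\label{circuits}
Fix a finite list of $G$-homomorphisms between tensor powers of $A$. Suppose an integer is given as a composite $\Z\to\Z$ of maps $\id\otimes\phi\otimes\id$, with each $\phi$ in the list, in which every intermediate module is a tensor product of at most $w$ copies of $A$. Then one can construct, in polynomial time, two instances of width $w+O(1)$ whose numbers of Steiner trees differ by this integer.
\end{corollary}
\begin{proof}
Let $U$ and $U'$ be disjoint. By unimodularity, sending $\kappa$ to the map $x\mapsto\int_U\kappa x$ is an isomorphism of $G$-modules from $A_{U'\cup U}$ to $\Hom_\Z(A_U,A_{U'})$. So each $G$-homomorphism $\phi:A_U\to A_{U'}$ comes from an invariant $\kappa_\phi$. Since $\kappa_\phi$ is central, we have
\begin{equation*}
\int_U\kappa_\phi\,(x_1xx_2)=x_1\phi(x)x_2
\end{equation*}
whenever $x\in A_U$ and $x_1,x_2$ involve only indices outside $U\cup U'$. Give new indices to the output factors of each map in the composite. Then the composite is the value of the network formed by the elements $\kappa_\phi$. The set $W_j$ consists of factors present just before or just after the $j$-th map, so the width is $w+O(1)$. Now apply Lemma~\ref{realize}.
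\end{proof}

\section{Lower bounds}
The aim of this section is the proof of Theorem~\ref{lower}.

\subsection{Formulas and programs}\label{programs}
A \emph{register} is a copy of $\Z^2$, with basis $e_0,e_1$. A \emph{gate} is a $0$-$1$ matrix acting on at most three consecutive factors of a tensor product of registers. A \emph{program} is a sequence of gates, and its \emph{value} is the diagonal entry of their product at $e_0\otimes\cdots\otimes e_0$. The interchange of adjacent registers is a gate, so at polynomial cost we may let gates act on any three registers.

A formula of width $w$ gives a program of length $N^{O(1)}$ on $w+1$ registers whose value is the number of satisfying assignments. Indeed, we pass through the bags in order. When a variable first appears, we give it a free register and apply $e_0\mapsto e_0+e_1$. The variables of a clause form a clique of the primal graph, so they lie in a common bag. At one such bag we apply the diagonal gate which kills the assignments violating the clause. After the last bag containing a variable, we free its register by applying $e_0,e_1\mapsto e_0$.

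For (b) we need a variant. Give the variables independent uniform random weights in $\{1,\ldots,2N\}$, and let the weight of an assignment be the total weight of its true variables. By the Isolation Lemma \cite{MVV}, if the formula is satisfiable, then with probability at least $1/2$ it has a unique satisfying assignment of least weight. With $O(\log N)$ more registers we can maintain a binary counter, adding the weight of each true variable just before its register is freed. The addition uses gates which map basis vectors to basis vectors. At the end we kill all states in which the counter differs from a given integer $y$, and free all registers.

In this way we obtain $2N^2+1$ programs, one for each $y$ with $0\leq y\leq2N^2$, each on $w+O(\log N)$ registers and of length $N^{O(1)}$. If the formula is unsatisfiable, they all have value $0$. If it is satisfiable, then with probability at least $1/2$ one of them has value $1$. So for (b) it suffices to compute values of programs modulo some fixed prime.

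\subsection{The modular case}\label{modular}
An algorithm for (M$_m$) also solves (M$_\ell$), where $\ell=p^e$ is the largest prime power dividing $m$. So we may assume $m=\ell$. Put $P=\St_{e-1}$ and $B=A^{\otimes b}\otimes R$, where $b$ is a large constant. By Lemma~\ref{growth}(b), there is an integer $d\geq2$ with
\begin{equation}\label{rate}
d\geq b\log_2\beta(\ell)-O(1)
\end{equation}
such that $D\otimes P$ is a summand of $B$. Here $D$ is the tensor product of $d$ registers, with trivial action of $G$, and the implied constant is independent of $b$. Fix an inclusion and a projection for this summand.

Consider a program on $w'$ registers. After adding idle registers, we may divide them into $r$ blocks of size $d$, where $r$ is even and $2\leq r\leq w'/d+2$. Each gate acts on two adjacent blocks, so it is given by some $g\in\End(D\otimes D)$. We let it act on $(D\otimes P)\otimes(D\otimes P)$ as $g$ on the factors $D$ and as the identity on the factors $P$. By means of the inclusion and the projection, it becomes a $G$-endomorphism of $B\otimes B$.

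We must now supply maps $R\to B^{\otimes r}$ and $B^{\otimes r}\to R$ at the two ends. Each closed loop of copies of $P$ contributes a factor $\pm p^{e-1}$, so we arrange that there is only one loop. By (T1), $P$ has a unimodular invariant bilinear form $\omega$. It is unique up to a scalar, hence symmetric or skew-symmetric. Let $\omega^\vee\in P\otimes P$ be the inverse tensor. Then
\begin{equation}\label{loop}
(\id\otimes\omega\otimes\id)(\omega^\vee\otimes\omega^\vee)=\omega^\vee,\qquad
\omega(\omega^\vee)=\pm p^{e-1}.
\end{equation}
At the start we create the blocks in pairs $(1,2),(3,4),\ldots,(r-1,r)$. In each pair we put $\omega^\vee$ in $P\otimes P$ and $e_0$ in every register, and apply the inclusion. Then we apply the gates. At the end we remove the pairs $(2,3),(4,5),\ldots,(r-2,r-1)$, and lastly the pair $(1,r)$, which has become adjacent. To remove a pair we apply the projection, evaluate $\omega$ on $P\otimes P$, and take the coefficient of $e_0$ in every register. By (\ref{loop}), the resulting composite $R\to R$ is $\pm p^{e-1}$ times the value of the program.

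The homomorphisms used belong to a finite list depending only on $\ell$ and $b$. Since $R$ is flat over $\Z$, the formation of $\Hom_G$ commutes with extension of scalars to $R$. Each homomorphism in the list is therefore congruent modulo $\ell$ to one defined over $\Z$. After these replacements, Corollary~\ref{circuits} gives two instances of width
\begin{equation*}
br+O(1)=(b/d)w'+O(1)
\end{equation*}
whose numbers of Steiner trees, taken modulo $p^e$, determine the value of the program modulo $p$.

By (\ref{rate}) we can fix $b$ so large that $(\beta(\ell)-\epsilon)^{b/d}\leq2-\delta$ for some $\delta>0$. For $w'=w+O(\log N)$, the assumed algorithm then treats the two instances in time $(2-\delta)^wN^{O(1)}$. Together with \S\ref{programs}, this proves Theorem~\ref{lower}(b).

\subsection{The exact case}
By the orthogonality of the Weyl characters, the multiplicity of the trivial module in $A^{\otimes b}\otimes\Q$ is
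\begin{equation*}
\frac2\pi\int_0^\pi\sin^2x\,(3+2\cos x)^b\,dx,
\end{equation*}
and the $b$-th root of this number tends to $5$. So we may take $d=(1-o(1))\,b\log_25$ and find $D\otimes\Q$ as a summand. On clearing denominators, we obtain $G$-homomorphisms $D\to A^{\otimes b}\to D$ over $\Z$ whose composite is multiplication by a positive integer $\Delta$.

Repeat the construction of \S\ref{modular} with these two maps, and with the trivial module $\Z$ in place of $P$. For a program with $t$ gates, the composite is $\Delta^{2t+r}$ times the value of the program. By Corollary~\ref{circuits}, the value can be recovered from the exact numbers of Steiner trees of two instances of width $(b/d)w'+O(1)$. We apply this to the first program of \S\ref{programs}, with $b$ so large that $(5-\epsilon)^{b/d}<2$. This proves (a) and completes the proof of Theorem~\ref{lower}.

Corollary~\ref{optimal} follows from Theorems~\ref{upper} and \ref{lower} and the algorithm of \cite{BCKN}.

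\end{document}
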